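# WEIGHTED EMPIRICAL LIKELIHOOD FOR LOG-CONCAVE DENSITIES WITH INTERVAL CENSORED DATA: MINIMAX RATES AND LIMIT DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

We use the *weighted empirical likelihood* to estimate a log-concave density from current status and mixed case interval censored data, a problem for which only consistency has been known. The estimator solves one concave program and has no tuning parameter. Uniformly over bounded log-concave densities supported by the inspection window, its $L_1$ risk is $O(n^{-2/7})$ and its squared Hellinger risk is $O(n^{-1/2})$. Both rates are minimax, the first when the inspections of a subject are separated in time. At a point of strict log-concavity, the density and the distribution function are estimated at rates $n^{2/7}$ and $n^{3/7}$, with a joint limit given by a fourth-order obstacle problem for Brownian motion. The $L_1$ rate on compact intervals and the limit law extend to lifetimes that outlast the study.

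*AMS 2000 subject classifications.* 62G07, 62G20, 62N02.

*Key words and phrases.* Current status data, interval censored data, log-concave density, minimax rate, obstacle problem, weighted empirical likelihood.

**1. Introduction.** Suppose that lifetimes follow the shape-constrained model

$$X_1,\ldots,X_n \text{ are i.i.d. with density } f_0=e^{\varphi_0},\qquad \varphi_0:\mathbb R\to[-\infty,\infty)\text{ concave},\tag{1.1}$$

and write $F_0$ for their distribution function (d.f.). With complete data, the maximum likelihood estimator attains the minimax squared Hellinger rate $n^{-4/5}$ (Kim and Samworth [15]), and its pointwise limit law is known (Balabdaoui, Rufibach and Wellner [2]). Our concern is the case where no $X_i$ is ever observed. Subjects are only inspected, at times which we scale to lie in $[0,1]$.

*Current status sample.* Subject $i$ is inspected once, at a time $T_{i1}$ independent of $X_i$, and provides

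$$(T_{i1},\delta_{i1}),\qquad \delta_{i1}=I\{X_i\le T_{i1}\}.\tag{1.2}$$

*Mixed case interval censored sample.* Subject $i$ is inspected at times $T_{i1}<\cdots<T_{iK_i}$ and provides

$$(T_{i\nu},\delta_{i\nu}),\qquad \delta_{i\nu}=I\{X_i\le T_{i\nu}\},\qquad 1\le\nu\le K_i.\tag{1.3}$$

The schedules $(K_i,T_{i1},\ldots,T_{iK_i})$ are i.i.d. and independent of the lifetimes. This includes (1.2) and Case 2 interval censoring (Groeneboom and Wellner [12]).

EXAMPLE 1 (*Lifetimes within the study*). For $M>1$, let $\mathcal F_M$ be the class of log-concave densities that vanish outside $[0,1]$ and are bounded by $M$. Its members have unknown support, and may have kinks, jumps at the ends of the support, or arbitrarily thin tails.

EXAMPLE 2 (*Lifetimes that outlast the study*). Weibull and gamma densities with shape parameter at least one are log-concave and have unbounded support. One may also allow a cure fraction, so that $f_0$ is a log-concave subprobability density. The target is then $f_0$ on an interval covered by the inspections.

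Dümbgen, Rufibach and Schuhmacher [7] proved that the log-concave maximum likelihood estimator for such data exists and is consistent. Their likelihood is not concave in $\log f$. Anderson-Bergman and Yu [1] gave an algorithm for a local maximum, and their simulations suggest a rate between $n^{2/5}$ and $n^{1/2}$ for the fitted distribution. Chu, Ling and Yuan [5] proved consistency under log-concavity of $F_0$. To our knowledge, no rate of convergence, minimax bound or limit law has been proved for (1.1) with interval censoring. The pointwise rate $n^{2/7}$ is known for kernel estimators of a smooth density under (1.2), given a suitable bandwidth (Groeneboom, Jongbloed and Witte [11]).

We approach the problem through an idea of Ren [16, 17]: treat the atoms of the nonparametric maximum likelihood estimator (NPMLE) as a weighted complete sample, and impose the model on that sample. In [17] the model is a density ratio with a parameter of dimension one or two. Here it is log-concavity. Section 2 defines the estimator. Section 3 determines the minimax rates in Example 1 and shows that the estimator attains them. Section 4 derives its limit law at a point, and Section 5 treats Example 2. All proofs are in the Appendix.

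Our estimator is a log-concave projection in the sense of Dümbgen, Samworth and Schuhmacher [9]. Ham, Westling and Doss [13] applied this projection to a preliminary d.f. estimator in a causal model, and recovered the complete-data pointwise rate. Our preliminary estimator converges only at the cube-root rate, for which the Hölder-$(1/4)$ bound of Barber and Samworth [3] gives a Hellinger error of order $n^{-1/12}$. A different analysis is therefore needed. We do not analyze the estimator of [7], and we make no claim about optimal constants.

**2. Weighted empirical likelihood.** Pool all pairs in (1.3), and put

$$G_n(t)=\frac1n\sum_{i,\nu}I\{T_{i\nu}\le t\},\qquad V_n(t)=\frac1n\sum_{i,\nu}\delta_{i\nu}I\{T_{i\nu}\le t\}.$$

At the inspection times, let $\hat F$ be the isotonic regression of the $\delta_{i\nu}$ on the $T_{i\nu}$. Its values are the slopes of the greatest convex minorant of the diagram $(G_n(t),V_n(t))$. Equivalently [12],

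$$\hat F(T)=\min_{v\ge T}\max_{u\le T}\ \mathrm{average}\{\delta_{i\nu}:u\le T_{i\nu}\le v\}.\tag{2.1}$$

We extend $\hat F$ as a right-continuous step function, equal to zero before the first inspection, with any remaining mass placed at $1$. For (1.2) this is the NPMLE. For (1.3) it is the maximum pseudo-likelihood estimator (Wellner and Zhang [20]).

Let $W_1<\cdots<W_m$ be the atoms of $\hat F$, with masses $\hat p_j$. The weighted empirical likelihood of a density $f$ is

$$\hat L(f)=\prod_{j=1}^m f(W_j)^{n\hat p_j}=\exp\Big(n\int\log f\,d\hat F\Big).\tag{2.2}$$

Let $\tilde f=e^{\tilde\varphi}$ maximize (2.2) over all log-concave densities on $\mathbb R$, and let $\tilde F$ be its d.f. If $m=1$, take $\tilde f$ uniform on $[0,1]$.

For $m\ge2$ we use the following facts (Theorems 2.2 and 2.7 of [9]; see also Dümbgen, Hüsler and Rufibach [6], who give an active set algorithm). The maximizer exists, is unique and has support $[W_1,W_m]$. On this interval $\tilde\varphi$ is continuous and piecewise linear. Call $W_1$, $W_m$ and the points where its slope changes the *knots*. Then

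$$\Gamma(t)\equiv\int_0^t(\hat F-\tilde F)\ge0,\quad\text{with equality at the knots and outside }[W_1,W_m].\tag{2.3}$$

Write

$$S(t)=\int_0^t(\hat F-F_0),\qquad D(t)=\int_0^t(\tilde F-F_0),$$

so that $\Gamma=S-D$ and $D''=\tilde f-f_0$. By (2.3), the data affect $\tilde f$ only through $S$. This is why the slow convergence of $\hat F$ does no harm. Over a distance $r$, the process $S$ fluctuates by $(r/n)^{1/2}$, while a density error $r^2$ moves $D$ by $r^4$. The two balance at $r=n^{-1/7}$.

**3. Minimax results.** Let $G=EG_n$, and let $d^2(f,f_0)=\int(\sqrt f-\sqrt{f_0})^2$. We use the following assumptions.

(AS1) $K_i\le k$ for a constant $k$, and $G$ has a density $g$ on $[0,1]$ which is of bounded variation and bounded away from zero.

(AS2) Consecutive inspection times of a subject differ by at least a constant $\tau_0>0$.

THEOREM 1. *Assume* (AS1). *There is a constant $C$, depending only on $M$, $k$ and $g$, such that for all $n$ and all $f_0\in\mathcal F_M$:*

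(i) $E\int|\tilde f-f_0|\le Cn^{-2/7}$;

(ii) $E\,d^2(\tilde f,f_0)\le Cn^{-1/2}$.

THEOREM 2. *Assume* (AS1). *There is $c>0$ such that for all large $n$ and every estimator $f_n^*\ge0$:*

(i) $\sup_{f_0\in\mathcal F_M}E\int|f_n^*-f_0|\ge cn^{-2/7}$, *provided that* (AS2) *holds;*

(ii) $\sup_{f_0\in\mathcal F_M}E\,d^2(f_n^*,f_0)\ge cn^{-1/2}$.

REMARK 1 (*Assumptions of theorems*). Assumption (AS2) is void for current status data, and Theorem 1 does not use it. No smoothness of $f_0$ is required.

REMARK 2 (*Two different rates*). The minimax Hellinger distance is of order $n^{-1/4}$, which is larger than the minimax $L_1$ distance. The cause is the boundary: inspections cannot distinguish a jump of $f_0$ from a ramp of width $n^{-1/2}$. The same estimator is optimal for both losses.

**4. Limit distribution at a point.** Fix $f_0\in\mathcal F_M$ and $t_0\in(0,1)$, and assume:

(AS3) $\varphi_0$ is twice continuously differentiable near $t_0$, $\kappa\equiv-\varphi_0''(t_0)>0$, and $g$ is continuous at $t_0$.

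Put $\sigma^2=F_0(t_0)[1-F_0(t_0)]/g(t_0)$ and $\lambda=\kappa f_0(t_0)$. Let $\mathbb W$ be a standard two-sided Brownian motion.

THEOREM 3. (i) *With probability one, there is exactly one function $\mathbb D\in C^2(\mathbb R)$ such that:*

(a) $\mathbb D\le\mathbb W$;

(b) *$u^2/2-\mathbb D''(u)$ is convex, and its second derivative measure $\mu$ satisfies $\int(\mathbb W-\mathbb D)\,d\mu=0$;*

(c) $\int_{-R}^R[(\mathbb D'')^2+\mathbb W-\mathbb D]\,du=O(R^{5/4})$ *as* $R\to\infty$.

(ii) *Under* (AS1)–(AS3),

$$\begin{pmatrix}n^{3/7}[\tilde F(t_0)-F_0(t_0)]\\ n^{2/7}[\tilde f(t_0)-f_0(t_0)]\end{pmatrix}\ \xrightarrow{D}\ \begin{pmatrix}(\lambda\sigma^6)^{1/7}\,\mathbb D'(0)\\(\lambda^3\sigma^4)^{1/7}\,\mathbb D''(0)\end{pmatrix}.$$

REMARK 3. With complete data, the obstacle is integrated Brownian motion (Groeneboom, Jongbloed and Wellner [10]; see [2]). Here it is Brownian motion itself. Neither limit is degenerate. Indeed, uniqueness makes $(\mathbb D',\mathbb D'')$ stationary, so a degenerate limit would make $\mathbb D''$ constant. Then $\mu$ would be Lebesgue measure, and (b) would force $\mathbb D=\mathbb W$, which is not differentiable.

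**5. Lifetimes that outlast the study.** In Example 2, let $[t_1,t_2]$ lie in the interior of both $[0,1]$ and the support of $f_0$. Keep only the atoms of $\hat F$ in $(t_1,t_2]$. Let $\tilde f$ be the maximizer of (2.2) for these atoms, multiplied by $\hat F(t_2)-\hat F(t_1)$, and put $\tilde F(t)=\hat F(t_1)+\int_{t_1}^t\tilde f$.

COROLLARY 1. *Let $f_0$ be a log-concave probability or subprobability density on $\mathbb R$, and assume* (AS1). *Then $\int_{t_1}^{t_2}|\tilde f-f_0|=O_p(n^{-2/7})$. Under* (AS2)–(AS3), *the conclusion of Theorem* 3(ii) *holds for $t_0\in(t_1,t_2)$.*

## APPENDIX

Constants in $\lesssim$ and $\asymp$ depend only on $M$, $k$ and $g$, except that they may depend on $\tau_0$ in Theorem 2(i), and on $f_0$ and the chosen points in Sections 4 and 5. Both losses are at most $2$, so we may take $n$ large. We write $\operatorname{osc}_A$ for supremum minus infimum over $A$, and $\|\cdot\|$ for the supremum norm. Put

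$$\psi=\tilde\varphi-\varphi_0,\qquad\mu_0=-d\varphi_0',\qquad\tilde\mu=-d\tilde\varphi',\qquad Y(t)=\int_0^t\hat F.$$

Each statement about the left tail has a *mirror image* under $t\mapsto1-t$, $\delta\mapsto1-\delta$. This map preserves (2.1) and (2.3), and changes $S$ by an additive constant. Our convention for $\hat F$ between inspections is not symmetric, but apart from monotonicity it is used only in Lemma 1(iii).

*Quantile cells.* If $f$ is a log-concave density with d.f. $F$, then $J=f\circ F^{-1}$ is positive and concave on $(0,1)$, and $J'\circ F=(\log f)'$ (Bobkov [4]). Consequently,

$$\begin{gathered}\frac uvJ(v)\le J(u)\le2J(v)\qquad(0<u\le v\le1/2),\\ J(u)\ge\min(u,1-u)\sup J,\qquad-\frac{J(u)}{1-u}\le J'(u)\le\frac{J(u)}u.\end{gathered}\tag{A.1}$$

For $j\in\mathbb Z$ let $s_j=2^{-|j|-1}$. Define $x_j$ by $F_0(x_j)=s_j$ for $j\le0$, and by $1-F_0(x_j)=s_j$ for $j\ge0$. Put

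$$f_j=f_0(x_j),\quad\ell_j=s_j/f_j,\quad N_j=ns_j\ell_j,\quad I_j=[x_{j-1},x_{j+1}],\quad I_j^*=[x_{j-3},x_{j+3}].$$

By (A.1), on any fixed number of cells adjacent to $x_j$,

$$f_0\asymp f_j,\qquad\min(F_0,1-F_0)\asymp s_j,\qquad|\varphi_0'|\lesssim1/\ell_j,\tag{A.2}$$

and these cells have length $\asymp\ell_j$. Moreover, $\ell_j\ge s_j/M$, the length $\ell_j$ is nonincreasing in $|j|$ on each side, and $\int_0^{x_j}F_0\le s_j\ell_j$ for $j\le0$.

Since $\varphi_0'$ is monotone, $\ell_j\mu_0(I_j)\lesssim\int_{x_{j-2}}^{x_{j+2}}|\varphi_0'|$. As $(s_j\ell_j)^{1/2}=\ell_jf_j^{1/2}$, summation gives

$$\sum_j(s_j\ell_j)^{1/2}\mu_0(I_j)\lesssim\int|\varphi_0'|f_0^{1/2}\le4\sqrt M.\tag{A.3}$$

Let $j_n$ be the largest $j$ with $s_j\ge n^{-1/2}$.

LEMMA 1. *Assume* (AS1) *and $f_0\in\mathcal F_M$.*

(i) *If $|j|\le j_n$ and $A\subset I_j^*$ is an interval of length $r$, then*
$$E(\operatorname{osc}_AS)^2\lesssim s_jr/n+(\ell_j/(nr))^2.$$

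(ii) $EY(x)\lesssim\int_0^xF_0+1/n$ *for all $x\in[0,1]$.*

(iii) *On an event $\Omega_n$ with $P(\Omega_n^c)\lesssim1/n$, we have $\|\hat F-F_0\|\lesssim n^{-1/3}\log n$, $F_0(W_1)\ge n^{-2}$ and $1-F_0(W_m)\ge n^{-2}$.*

PROOF. Given the inspection times, the indicators $\delta_{i\nu}$ with a fixed visit number $\nu$ are independent. We bound each maximum below by the sum of the $k$ corresponding maxima for fixed $\nu$.

(i) It suffices to treat $j\le0$. Let $A=[a,b]$ and $A^*=[a-cr,b+cr]$, with $c$ so small that $A^*\subset[x_{j-4},x_{j+4}]$. Put

$$U(t)=V_n(t)-\int_{[0,t]}F_0\,dG_n,\qquad Q(t)=V_n(t)-\int_{[0,t]}\hat F\,dG_n\ge0.$$

For $t\in A$,

$$\int_a^t(\hat F-F_0)\,dG=U(t)-U(a)-Q(t)+Q(a)-\int_{(a,t]}(\hat F-F_0)\,d(G_n-G).\tag{A.4}$$

Doob's inequality, applied conditionally on the inspection times, gives $E(\operatorname{osc}_{A^*}U)^2\lesssim s_jr/n$.

The convex minorant lies above the supporting line of the diagram with slope $F_0(t)$. Hence

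$$Q(t)\le\max_u\big\{V_n(t)-V_n(u)-F_0(t)[G_n(t)-G_n(u)]\big\}.$$

For $u\in A^*$, the expression in braces is at most $U(t)-U(u)$. For $u>b+cr$, it is at most

$$\operatorname{osc}_{A^*}U+n^{-1}\sum_{b+cr<T_{i\nu}\le u}[F_0(b)-\delta_{i\nu}].$$

For fixed $\nu$, these indicators dominate i.i.d. Bernoulli variables $\xi$ with mean $p=F_0(b+cr)$. Take $\theta=[p-F_0(b)]/p$, so that $r/\ell_j\lesssim\theta\le1$. Since $Ee^{\theta(p-\xi)}\le e^{\theta^2p}$, we have $Ee^{\theta[F_0(b)-\xi]}\le1$. The maximal partial sum therefore exceeds $z$ with probability at most $e^{-\theta z}$. The case $u<a-cr$ is the same, with summands $\delta_{i\nu}-F_0(a)$ and $\theta=[F_0(a)-F_0(a-cr)]/F_0(a)$. Thus

$$\sup_AQ\le\operatorname{osc}_{A^*}U+\zeta_A/n,\qquad E\zeta_A^2\lesssim(\ell_j/r)^2.\tag{A.5}$$

By monotonicity, the last integral in (A.4) is bounded by $\gamma[\hat F(b)+F_0(b)]$, where $\gamma=\operatorname{osc}_A(G_n-G)\le2k$. Symmetrization and Doob's inequality give $E\gamma^2\lesssim r/n$.

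Except on an event of probability at most $e^{-c'\sqrt n}$, some inspection time $T$ lies in $(x_{j+3},x_{j+4}]$. Then (2.1) bounds $\hat F(b)$ by the largest backward average of the indicators from $T$. Their means are $\lesssim s_j$, so Doob's inequality for reverse martingales shows that the conditional second moment of $\hat F(b)$ is $\lesssim s_j$. Hence $E\gamma^2\hat F(b)^2\lesssim s_jr/n+n^{-2}$.

Finally, $S(t)-S(a)$ is the integral of $1/g$ with respect to the left side of (A.4). Since $1/g$ is of bounded variation, integration by parts proves (i).

(ii) Let $\zeta$ be the supremum of $n[G(A)-2G_n(A)]$ over intervals $A$ with right endpoint $x$. Let $A_i$ be such an interval with $nG(A_i)=i$. Then $\zeta\le1+\sum_i[i-2nG_n(A_i)]^+$, and Chernoff's bound gives $E\zeta\le1+\sum_iie^{-i/(8k)}$. The sets $\{t\le x:\hat F(t)>y\}$ are intervals of this kind. Integrating over $y\in(0,1)$,

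$$\int_0^x\hat F\,dG\le2\int_{[0,x]}\hat F\,dG_n+\zeta/n\le2V_n(x)+\zeta/n.$$

Take expectations and use (AS1).

(iii) Let $h=n^{-1/3}\log n$. By the inequalities of Chernoff and Hoeffding, the following hold with probability $1-O(1/n)$. Every subinterval of $[0,1]$ of length $h$ contains $\gtrsim nh$ inspection times. Over every run of $l$ consecutive inspection times, the average of $\delta_{i\nu}-F_0(T_{i\nu})$ is $O((\log n/l)^{1/2})$. Then (2.1) gives $\hat F(t)\le F_0(t+2h)+O(n^{-1/3})$ for $t\le1-2h$. For larger $t$ we have $F_0(t)\ge1-2Mh$. The lower bound is the mirror image.

Since $W_1\ge\min_iX_i$, we have $P\{F_0(W_1)<n^{-2}\}\le1/n$. Let $1-F_0(x^*)=n^{-2}$, and let $T^*$ be the last inspection time before $x^*$, or $0$ if there is none. With probability at least $1-1/n$, all $X_i\le x^*$. The indicator at $T^*$ is zero or absent with probability

$$E[1-F_0(T^*)]\le n^{-2}+ME(x^*-T^*)\lesssim1/n.$$

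Outside these two exceptional events, $\hat F(T^*)=1$, so $W_m\le x^*$. □

The next lemma adapts the Marshall-type arguments of Dümbgen, Rufibach and Wellner [8] and Kim, Guntuboyina and Samworth [14].

LEMMA 2. *On $\Omega_n$, $\|\hat F-F_0\|+\|\tilde F-F_0\|\le\eta_n\equiv Cn^{-1/3}\log^2n$.*

PROOF. Let $\varepsilon=\|\hat F-F_0\|$ and $L=\operatorname{osc}_{[W_1,W_m]}\varphi_0$. By (A.1) and Lemma 1(iii), $L\le2\log n$. By (2.3), $\hat F(a-)\le\tilde F(a)\le\hat F(a)$ at each knot $a$. Hence $|D'|\le\varepsilon$ at the knots and outside $[W_1,W_m]$.

Let $a<b$ be consecutive knots, and suppose that the leftmost maximizer $y$ of $D'$ on $[a,b]$ is interior. Then $\psi(y)=0$, and $\psi$ is positive at points arbitrarily close to $y$ on the left. Since $\psi$ is convex on $[a,b]$, it is nonincreasing on $[a,y]$. Thus $z\equiv\tilde\varphi(y)-\tilde\varphi(a)\le L$. Also $dD'/d\tilde F=1-e^{-\psi}$ is nonincreasing, so

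$$D'(t)\ge D'(a)+[D'(y)-D'(a)]\frac{\tilde F(t)-\tilde F(a)}{\tilde F(y)-\tilde F(a)},\qquad a\le t\le y.$$

Average over $t\in[a,y]$. The left side averages to at most $\varepsilon$, because $D(a)=S(a)$ and $D(y)\le S(y)$. The ratio averages to $1/z-1/(e^z-1)\ge1/(2+z^+)$. Therefore $D'(y)\le(3+2L)\varepsilon$. The lower bound for $D'$ is the mirror image. □

Our main device is to replace the rough obstacle $S$ by a smooth minorant. The resulting estimate is an analogue of the Caccioppoli inequality for elliptic equations.

LEMMA 3. *Let $\chi\ge0$ be a $C^2$ function with compact support in $(W_1,W_m)$, on which $\varphi_0$ is finite. Let $B$ be a $C^2$ function with $B\le S$ on the support of $\chi$, and put $Z=D-B$. Then*

$$\int\chi\psi(\tilde f-f_0)+\int\chi\Gamma\,d\mu_0\le\int\chi(S-B)\,d\mu_0+\int\chi\psi B''-\int\psi(2\chi'Z'+\chi''Z).$$

PROOF. We have $Z=(S-B)-\Gamma$, and $\Gamma$ vanishes on the support of $\tilde\mu$. Hence $\int\chi Z\,d\tilde\mu\ge0$, and

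$$\int\psi(\chi Z)''=\int\chi Z\,d(\mu_0-\tilde\mu)\le\int\chi(S-B-\Gamma)\,d\mu_0.$$

Expand $(\chi Z)''$, using $Z''=\tilde f-f_0-B''$. □

*The minorant at mesh $r$.* Fix a smooth $\theta\ge0$ supported by $[-1,1]$, with $\sum_i\theta(u-i)=1$. Put

$$B(t)=\sum_i\theta(t/r-i)\min_{|v-ir|\le r}S(v),\qquad\omega(t)=\operatorname{osc}_{[t-2r,t+2r]}S.$$

Since the derivatives of the partition of unity sum to zero,

$$0\le S-B\le\omega,\qquad|B'|\lesssim\omega/r,\qquad|B''|\lesssim\omega/r^2.\tag{A.6}$$

PROOF OF THEOREM 1(i). We work on $\Omega_n$. Fix $j$ with $s_j\ge n^{-3/10}$, so that $\eta_n=o(s_j)$ and $N_j\ge n^{2/5}/M$.

By Lemma 2, $\min(\tilde F,1-\tilde F)\asymp s_j$ on $I_j^*$, and $\tilde f$ gives mass $\asymp s_j$ to $I_j^*$. By (A.1), applied to $\tilde f$, this density varies by a bounded factor on $I_j^*$. Hence, on $I_j^*$,

$$\tilde f\asymp f_0,\qquad\psi(\tilde f-f_0)\asymp f_j\psi^2\asymp(\tilde f-f_0)^2/f_j.\tag{A.7}$$

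For $j\le0$, the interval $[W_1,x_{j+3}]$ is covered by $O(\log n)$ cells of length $\lesssim\ell_j$. Since $\Gamma(W_1)=0$ and $|\Gamma'|\le\eta_n$, we get $\Gamma\lesssim\eta_n\ell_j\log n$ on $I_j^*$. The mirror image covers $j>0$.

Apply Lemma 3 with the minorant at mesh $r=\ell_jN_j^{-1/7}$. Choose $\chi$ equal to $1$ on $I_j$ and supported by $I=[x_{j-2},x_{j+2}]$, with $|\chi'|\lesssim\sqrt\chi/\ell_j$ and $|\chi''|\lesssim\sqrt\chi/\ell_j^2$. The fourth power of a smooth cutoff will do. We have $|Z|\le\omega+\Gamma$ and $|Z'|\lesssim\eta_n+\omega/r$. By the Cauchy–Schwarz inequality and (A.7), the factors $\sqrt\chi\,\psi$ can be absorbed into the left side. This gives

$$\frac1{f_j}\int_{I_j}(\tilde f-f_0)^2\lesssim\int_I\omega\,d\mu_0+\frac1{f_j}\int_I\Big(\frac{\omega^2}{r^4}+\frac{\eta_n^2\log^2n}{\ell_j^2}\Big).\tag{A.8}$$

Lemma 1(i) gives $E\omega(t)^2\lesssim(s_j\ell_j)^2N_j^{-8/7}$ on $I$, and (A.2) gives $\mu_0(I)\lesssim1/\ell_j$. The right side of (A.8) thus has expectation $\lesssim s_jN_j^{-4/7}+\eta_n^2(\log^2n)/s_j$. By the Cauchy–Schwarz inequality,

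$$E\Big[I_{\Omega_n}\int_{I_j}|\tilde f-f_0|\Big]\lesssim s_jN_j^{-2/7}+\eta_n\log n.\tag{A.9}$$

Since $N_j\ge ns_j^2/M$, the sum over the $O(\log n)$ indices considered is

$$\lesssim n^{-2/7}\sum_js_j^{3/7}+\eta_n\log^2n\lesssim n^{-2/7}.$$

The rest of the line has mass $\lesssim n^{-3/10}+\eta_n=o(n^{-2/7})$ under both $f_0$ and $\tilde f$. The event $\Omega_n^c$ contributes $O(1/n)$. □

PROOF OF THEOREM 1(ii). Write $d=d(\tilde f,f_0)$, $\omega_j=\operatorname{osc}_{I_j}S$ and $\rho_j=\omega_j/(s_j\ell_j)$. For $|j|\le j_n$, Lemma 1(i) gives $E\rho_j^2\lesssim1/N_j\lesssim1/(ns_j^2)$. Therefore the variable

$$\Xi=n^{-1/2}+\sum_{|j|\le j_n}s_j\rho_j^2+\sum_{|j|\le j_n}\omega_j\mu_0(I_j)+\frac{Y(x_{-j_n})}{\ell_{-j_n}}+\frac1{\ell_{j_n}}\int_{x_{j_n}}^1(1-\hat F)$$

satisfies $E\Xi\lesssim n^{-1/2}$, by (A.3), Lemma 1(ii) and its mirror image. It remains to show that $d^2\lesssim\Xi$ on $\Omega_n$.

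*Step 1: a minorant adapted to the cells.* Take a smooth partition of unity $\theta_j$, with $\theta_j$ supported by $I_j$, equal to $1$ near $x_j$, and $|\theta_j''|\lesssim\ell_j^{-2}$. Put $B=\sum_j\theta_j\min_{I_j}S$ and $\Delta=S-B$. Then $B'(x_j)=0$ and $\Delta(x_j)\le\omega_j$. On $[x_j,x_{j+1}]$,

$$0\le\Delta\le\omega_j+\omega_{j+1},\qquad|B''|\lesssim(\rho_j+\rho_{j+1})f_0.\tag{A.10}$$

Fix a small constant $c_0$. Let $p\ge-1$ be the largest integer not exceeding $j_n$ such that $\rho_j\le c_0$ for all $|j|\le p$, and put $s=2^{-p-1}$. Either $p=j_n$, or $\rho_j>c_0$ for some $|j|=p+1$. In both cases $s\lesssim\Xi$. If $p<3$, then $d^2\le2\lesssim s$, so assume $p\ge3$.

Put $\alpha=x_{-p}$, $\beta=x_p$ and $\ell=\ell_{-p}$. For small $c_0$, the function $q=f_0+B''$ is nonnegative on $[\alpha,\beta]$, and

$$Y(\alpha)\ge\int_{x_{-p-1}}^\alpha F_0-\omega_{-p}>\omega_{-p}\ge\Delta(\alpha).\tag{A.11}$$

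In particular $W_1<\alpha$, and likewise $\beta<W_m$.

*Step 2: the likelihood comparison.* Let $\varphi_*$ equal $\varphi_0$ on $[\alpha,\beta]$, and continue it linearly, with slope $1/\ell$ on the left and $-1/\ell_p$ on the right. By (A.1), $\varphi_*$ is concave. Each tail of $e^{\varphi_*}$ has mass $s$, so $e^{\varphi_*}$ is a density. Hence $\int(\tilde\varphi-\varphi_*)\,d\hat F\ge0$. By concavity of $\tilde\varphi$,

$$\int_{[0,\alpha]}(\tilde\varphi-\varphi_*)\,d\hat F\le\psi(\alpha)\hat F(\alpha)+[1/\ell-\tilde\varphi'(\alpha+)]Y(\alpha),$$

and similarly on $(\beta,1]$. On $(\alpha,\beta]$ we have $d\hat F=q\,dt+d\Delta'$, with $\Delta'(\alpha)=\hat F(\alpha)-s$. Integrate by parts twice, and use $\Delta\ge0$ and $d\psi'\le d\mu_0$. We obtain

$$0\le\int_\alpha^\beta\psi q+\int_{(\alpha,\beta)}\Delta\,d\mu_0+b_\alpha+b_\beta,\tag{A.12}$$

where $b_\beta$ is the mirror image of

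$$b_\alpha=s\psi(\alpha)+Y(\alpha)/\ell-\tilde\varphi'(\alpha+)[Y(\alpha)-\Delta(\alpha)]-\varphi_0'(\alpha+)\Delta(\alpha).$$

*Step 3: the integrals.* By (A.10), the second integral in (A.12) is $\lesssim\Xi$, and so is $\int_\alpha^\beta(B'')^2/f_0$. Since $\psi\le2(e^{\psi/2}-1)$ and $q\ge0$,

$$\begin{aligned}\int_\alpha^\beta\psi q&\le2\int_\alpha^\beta\Big(\sqrt{\tilde ff_0}-f_0\Big)+2\int_\alpha^\beta\Big(\sqrt{\tilde f}-\sqrt{f_0}\Big)\frac{B''}{\sqrt{f_0}}\\&\le-d^2+4s+Cd\sqrt\Xi\ \le\ -\tfrac34d^2+C'\Xi.\end{aligned}$$

*Step 4: the boundary terms.* By Lemma 2, $\tilde F(x_{-p+1})\le1/2$. Thus (A.1) gives $\tilde f(\alpha)\le2\tilde f$ on $[\alpha,x_{-p+1}]$, and $-\tilde\varphi'(\alpha+)\le2\tilde f(\alpha)$. It follows that

$$\ell\tilde f(\alpha)\lesssim\int_\alpha^{x_{-p+1}}\tilde f\le\min(1,2s+2d^2).$$

Hence $-\tilde\varphi'(\alpha+)\lesssim1/\ell$. Also $e^{\psi(\alpha)}\lesssim1+d^2/s$, so that $s\psi(\alpha)\le Cs+d^2/8$. With (A.2) and (A.11), this gives $b_\alpha\le d^2/8+Cs+CY(\alpha)/\ell$.

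Since $\ell_j\le\ell$ for $j\le-p$, and $\rho_j\le1+\rho_j^2$,

$$\frac{Y(\alpha)}\ell\le\frac{Y(x_{-j_n})}{\ell_{-j_n}}+s+\sum_{j=-j_n}^{-p}s_j\rho_j\lesssim\Xi.$$

Thus $b_\alpha+b_\beta\le d^2/4+C\Xi$, and (A.12) yields $d^2\lesssim\Xi$. □

PROOF OF THEOREM 2. Let $a=\min(1/2,1-1/M)$. We use the methods of Assouad and Le Cam (Chapter 2 of Tsybakov [18]).

(i) Split $[1/4,3/4]$ into $l$ intervals of length $r=1/(2l)$, with left endpoints $u_i$. Fix a smooth $\xi\not\equiv0$ supported in $(0,1)$. For $v\in\{0,1\}^l$, define on $[0,1]$

$$f_v(t)=1+a[1/12-(t-1/2)^2]+cr^2\sum_iv_i\,\xi'((t-u_i)/r).$$

For a small constant $c$, each $f_v$ is a concave density with values in $[1/2,M]$, so $f_v\in\mathcal F_M$.

Changing one coordinate of $v$ changes the density by $\asymp r^3$ in $L_1$. It changes the d.f. by $O(r^3)$, on a single interval of length $r$. Given its schedule, a subject reveals which of the $K_i+1$ intervals between $0$, its inspection times and $1$ contains $X_i$. The two conditional laws differ only if an inspection falls in the perturbed interval, which has probability $O(r)$. In that case the affected probabilities are bounded below, by (AS2), so the chi-squared divergence is $O(r^6)$.

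The Kullback–Leibler divergence for $n$ subjects is therefore $O(nr^7)$. It is at most $1/2$ for a suitable $l\asymp n^{1/7}$. Assouad's lemma gives a risk $\gtrsim lr^3\asymp n^{-2/7}$.

(ii) Let $f^{(0)}$ be uniform on $[a,1]$, with height $H=1/(1-a)\le M$. Let $f^{(1)}$ rise linearly from $0$ to $H$ on $[a-r,a+r]$, and equal $H$ on $[a+r,1]$. Both belong to $\mathcal F_M$, and $d^2(f^{(0)},f^{(1)})\ge Hr/4$.

Couple the lifetimes so that they differ only when both lie in $[a-r,a+r]$. The data of a subject can then differ only if an inspection also falls in that interval. The two events occur together with probability $O(r^2)$. For $r=cn^{-1/2}$ with $c$ small, the two sample laws are within total variation distance $1/2$. Le Cam's two-point bound gives a risk $\gtrsim r$. □

PROOF OF THEOREM 3. Let $h=(\sigma^2/(n\lambda^2))^{1/7}$, so that $\lambda h^4=\sigma(h/n)^{1/2}$. Put

$$S_n(u)=\frac{S(t_0+hu)-S(t_0)}{\lambda h^4},\quad D_n(u)=\frac{D(t_0+hu)-S(t_0)}{\lambda h^4},\quad\psi_n(u)=\frac{\psi(t_0+hu)}{\kappa h^2},$$

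and $\Gamma_n=S_n-D_n$. Part (ii) is the assertion that $(D_n'(0),D_n''(0))$ converges in law to $(\mathbb D'(0),\mathbb D''(0))$.

We will use the following interpolation inequality, valid on any interval of length at least $a$:

$$\|Z\|_2+a\|Z'\|_2\lesssim a^2\|Z''\|_2+a^{-1/2}\|Z\|_1.\tag{A.13}$$

For intervals of length between $a$ and $2a$, it follows from Taylor's formula and scaling. The general case follows by subdividing and summing squares.

*Step 1: $S_n$ converges in law to $\mathbb W$, locally uniformly.* Apply (A.4) on $A=[t_0-Rh,t_0+Rh]$. By (AS2), each subject eventually has at most one inspection in $A$. The functional central limit theorem (Section 2.11.3 of van der Vaart and Wellner [19]) shows that $(n/h)^{1/2}[U(t_0+hu)-U(t_0)]$ converges to $\sigma g(t_0)\mathbb W(u)$.

Cover $A$ by intervals of length $\epsilon h$. By (A.5), $\sup_AQ$ is at most the modulus of continuity of $U$ near $A$ at scale $C\epsilon h$, plus $O_p(1/(nh))$. Since $nh^3\to\infty$ and $\epsilon$ is arbitrary, $\sup_AQ=o_p((h/n)^{1/2})$.

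The last term of (A.4) is also $o_p((h/n)^{1/2})$, because the supremum and the variation of $\hat F-F_0$ on $A$ are $o_p(1)$. Finally, the variation of $1/g$ on $A$ tends to zero, so integration by parts proves the claim.

*Step 2: an energy bound.* Choose a compact neighborhood of $t_0$ on which $-\varphi_0''\asymp1$, and let $t_0\pm hR_n$ be fixed interior points of it, so that $R_n\asymp1/h$. On $\Omega_n$, (A.7) shows that $\psi_nD_n''\asymp\psi_n^2\asymp(D_n'')^2$ on $[-R_n,R_n]$. Put

$$\Phi(R)=\int_{-R}^R[(D_n'')^2+\Gamma_n],\qquad\Theta(R)=\int_{-R}^R(1+\omega^2),\qquad y(R)=\frac{\Phi(R)+\Theta(R)}{R^5},$$

where now $\omega(u)=\operatorname{osc}_{[u-2,u+2]}S_n$.

By Lemma 1(i), $E\Theta(R)\lesssim R$. Summing over dyadic $R$ shows that

$$\Theta_*\equiv\sup_{1\le R\le R_n}\Theta(R)/R^{5/4}=O_p(1).$$

Also $y(R_n)\to0$ in probability, by Theorem 1(i), (A.7) and $\Gamma\le\eta_n$.

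Apply Lemma 3 with the minorant at mesh $h$, and with a cutoff that equals $1$ on $[-R,R]$ and vanishes outside $[-2R,2R]$ in the new scale. For $1\le R\le R_n/2$, this gives

$$\Phi(R)\lesssim\Theta(2R)+\Phi(2R)^{1/2}\big(R^{-1}\|Z'\|_2+R^{-2}\|Z\|_2\big),$$

where $Z$ is rescaled like $D_n$ and the norms are over $[-2R,2R]$. By (A.6), $\|Z''\|_2^2+\|Z\|_1\lesssim R^5y(2R)$. If $y(2R)\le1$, then (A.13) with $a=Ry(2R)^{1/5}$ yields

$$y(R)\le C_1\Theta_*R^{-15/4}+C_1y(2R)^{6/5}.\tag{A.14}$$

Choose $\epsilon_0\le1$ with $C_1\epsilon_0^{1/5}\le1/2$. Given $A_0<\infty$, choose $R_0\ge1$ with $C_1A_0R_0^{-15/4}\le\epsilon_0/2$. Suppose that $\Theta_*\le A_0$ and $y(R_n)\le\epsilon_0$. Downward induction along $R=2^{-i}R_n\ge R_0$ shows that $y(R)\le\epsilon_0$ and

$$y(R)\le C_1A_0R^{-15/4}+y(2R)/2.$$

Iterating, and using the monotonicity of $\Phi$,

$$\Phi(R)\lesssim A_0R^{5/4}+R^6/R_n\qquad(R_0\le R\le R_n).\tag{A.15}$$

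*Step 3: existence.* By (A.15), $\psi_n$ is bounded in probability in $L_2$ on every compact interval. It is the sum of a concave function and a deterministic function that tends to $u^2/2$ with its first two derivatives. Hence $\psi_n$ is locally bounded and Lipschitz, with tight constants. It follows that $D_n''-\psi_n\to0$ locally uniformly in probability. Since $D_n=S_n-\Gamma_n$ is locally bounded in $L_1$ in probability, the pair $(S_n,D_n)$ is tight in $C[-R,R]\times C^2[-R,R]$ for every $R$.

Let $(\mathbb W,\mathbb D)$ be a subsequential limit on $\mathbb R$, realized almost surely by Skorokhod's representation. Property (a) follows from $\Gamma_n\ge0$. Locally uniform convergence of concave functions implies vague convergence of their second derivative measures, so (b) follows from (2.3). Property (c) follows from (A.15) and the portmanteau theorem, on letting first $n$ and then $A_0$ tend to infinity.

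*Step 4: uniqueness.* Let $\mathbb D_1,\mathbb D_2$ satisfy (a)–(c) for the same path, with measures $\mu_1,\mu_2$. Put $\Gamma_i=\mathbb W-\mathbb D_i$ and $Z=\mathbb D_1-\mathbb D_2=\Gamma_2-\Gamma_1$. As measures,

$$ZZ''''=(\Gamma_2-\Gamma_1)(\mu_2-\mu_1)=-\Gamma_2\mu_1-\Gamma_1\mu_2\le0.$$

Hence $\Lambda=(Z')^2-ZZ''$ satisfies $\Lambda''=(Z'')^2-ZZ''''\ge(Z'')^2$. In particular, $\Lambda$ is convex.

By (c) and (A.13) with $a=R^{1/4}$, we have $\int_{-R}^R|\Lambda|=O(R^{7/4})$. A nonconstant convex function grows at least linearly in one direction, so $\Lambda$ is constant. Thus $Z''=0$ and $\mu_1=\mu_2$. Since $\int_{-R}^R|Z|=O(R^{5/4})$, the affine function $Z$ is constant. The measure $\mu_1$ is not zero, for otherwise $\mathbb D_1''$ would grow quadratically, contrary to (c). Both $\Gamma_i$ vanish on its support, so $Z=0$.

The pairs satisfying (a)–(c) therefore form a Borel set which is a graph. By the Lusin–Souslin theorem, $\mathbb D$ is a Borel function of $\mathbb W$. All subsequential limits thus have the same law, which proves (ii). Since (AS1)–(AS3) can be satisfied, Steps 3 and 4 also prove (i). □

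PROOF OF COROLLARY 1. Start the integrals defining $S$, $D$ and $\Gamma$ at $t_1$. Then (2.3) and Lemma 3 hold on $[t_1,t_2]$.

In a neighborhood of this interval, $f_0$, $F_0$ and $1-F_0$ are bounded away from zero. The proof of Lemma 1(i), with $s_j$ and $\ell_j$ replaced by $1$ and the bound $\hat F\le1$, gives

$$E(\operatorname{osc}_AS)^2\lesssim r/n+(nr)^{-2}$$

for intervals $A$ of length $r$ in that neighborhood. The first paragraph of the proof of Lemma 1(iii) bounds $\hat F-F_0$ on $[t_1,t_2]$. Lemma 2 then holds on this interval, with $L\le\operatorname{osc}_{[t_1,t_2]}\varphi_0$.

Define the cells from the normalized restriction of $f_0$ to $[t_1,t_2]$, so that $\ell_j\asymp s_j$. For $s_j\ge n^{-3/10}$, (A.7) holds as before, and $\Gamma\lesssim\eta_n\ell_j$ on $I_j^*$ because $\Gamma(t_1)=\Gamma(t_2)=0$. Redefine $N_j=ns_j^3\ge n^{1/10}$ and take $r=\ell_jN_j^{-1/7}$. Then again $E\omega^2\lesssim(s_j\ell_j)^2N_j^{-8/7}$, so (A.8) and (A.9) hold. Since

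$$\sum_js_jN_j^{-2/7}=n^{-2/7}\sum_js_j^{1/7}\lesssim n^{-2/7},$$

and the remaining cells have mass $o(n^{-2/7})$, the first assertion follows. The proof of Theorem 3 uses only these facts near $t_0$, and applies unchanged. □

## REFERENCES

[1] ANDERSON-BERGMAN, C. and YU, Y. (2016). Computing the log concave NPMLE for interval censored data. *Stat. Comput.* **26** 813–826.

[2] BALABDAOUI, F., RUFIBACH, K. and WELLNER, J. A. (2009). Limit distribution theory for maximum likelihood estimation of a log-concave density. *Ann. Statist.* **37** 1299–1331.

[3] BARBER, R. F. and SAMWORTH, R. J. (2021). Local continuity of log-concave projection, with applications to estimation under model misspecification. *Bernoulli* **27** 2437–2472.

[4] BOBKOV, S. (1996). Extremal properties of half-spaces for log-concave distributions. *Ann. Probab.* **24** 35–48.

[5] CHU, C. W., LING, H. K. and YUAN, C. (2024). Nonparametric estimation for a log-concave distribution function with interval-censored data. arXiv:2411.19878.

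[6] DÜMBGEN, L., HÜSLER, A. and RUFIBACH, K. (2007). Active set and EM algorithms for log-concave densities based on complete and censored data. arXiv:0707.4643.

[7] DÜMBGEN, L., RUFIBACH, K. and SCHUHMACHER, D. (2014). Maximum-likelihood estimation of a log-concave density based on censored data. *Electron. J. Stat.* **8** 1405–1437.

[8] DÜMBGEN, L., RUFIBACH, K. and WELLNER, J. A. (2007). Marshall's lemma for convex density estimation. *IMS Lecture Notes Monogr. Ser.* **55** 101–107.

[9] DÜMBGEN, L., SAMWORTH, R. and SCHUHMACHER, D. (2011). Approximation by log-concave distributions, with applications to regression. *Ann. Statist.* **39** 702–730.

[10] GROENEBOOM, P., JONGBLOED, G. and WELLNER, J. A. (2001). A canonical process for estimation of convex functions: The "invelope" of integrated Brownian motion $+t^4$. *Ann. Statist.* **29** 1620–1652.

[11] GROENEBOOM, P., JONGBLOED, G. and WITTE, B. I. (2010). Maximum smoothed likelihood estimation and smoothed maximum likelihood estimation in the current status model. *Ann. Statist.* **38** 352–387.

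[12] GROENEBOOM, P. and WELLNER, J. A. (1992). *Information Bounds and Nonparametric Maximum Likelihood Estimation*. Birkhäuser, Basel.

[13] HAM, D., WESTLING, T. and DOSS, C. R. (2024). Doubly robust estimation and inference for a log-concave counterfactual density. arXiv:2403.19917.

[14] KIM, A. K. H., GUNTUBOYINA, A. and SAMWORTH, R. J. (2018). Adaptation in log-concave density estimation. *Ann. Statist.* **46** 2279–2306.

[15] KIM, A. K. H. and SAMWORTH, R. J. (2016). Global rates of convergence in log-concave density estimation. *Ann. Statist.* **44** 2756–2779.

[16] REN, J.-J. (2001). Weighted empirical likelihood ratio confidence intervals for the mean with censored data. *Ann. Inst. Statist. Math.* **53** 498–516.

[17] REN, J.-J. (2008). Weighted empirical likelihood in some two-sample semiparametric models with various types of censored data. *Ann. Statist.* **36** 147–166.

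[18] TSYBAKOV, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

[19] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

[20] WELLNER, J. A. and ZHANG, Y. (2000). Two estimators of the mean of a counting process with panel count data. *Ann. Statist.* **28** 779–814.
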